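\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Scalar curvature, mass and clusters of many peaks]{Scalar curvature, mass and clusters of many peaks in singularly perturbed Maxwell systems on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularly perturbed Klein-Gordon-Maxwell and Schr\"odinger-Maxwell systems on a closed Riemannian $3$-manifold. Ghimenti, Micheletti and Pistoia found a one-peak solution at every $C^1$-stable critical set of the scalar curvature. We show that every such set carries a cluster of $k$ peaks, for any $k=o(\eps^{-1})$, and that this range is sharp for these clusters. When $k$ has order $\eps^{-1}$ the cluster is located by a combination of the scalar curvature and the mass of $-\Delta_g+1$. From there up to the packing limit $k=o(\eps^{-3})$ it is located by the mass alone. For every metric there is a solution with exactly $k$ peaks for each $k\le\delta\eps^{-3}$.
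\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of dimension three, with distance $d_g$ and scalar curvature $S_g$. Fix $q>0$ and $2<p<6$. For small $\eps>0$ we look for positive solutions of the Klein-Gordon-Maxwell system
\begin{equation}\label{KGM}
\begin{cases}
-\eps^2\Delta_gu+au=u^{p-1}+\omega^2(qv-1)^2u&\text{in }M,\\
-\Delta_gv+(1+q^2u^2)v=qu^2&\text{in }M,
\end{cases}
\end{equation}
with $0<\omega^2<a$, and of the Schr\"odinger-Maxwell system
\begin{equation}\label{SM}
\begin{cases}
-\eps^2\Delta_gu+u+\omega uv=u^{p-1}&\text{in }M,\\
-\Delta_gv+v=qu^2&\text{in }M,
\end{cases}
\end{equation}
with $\omega>0$. Under these conditions the electrostatic coupling is repulsive.

\medskip
In the Euclidean setting, D'Aprile-Wei \cite{DW1} discovered that this repulsion can balance the attraction between nearby peaks. They obtained clusters with any fixed number of peaks by maximizing a reduced energy. In a bounded domain they placed such clusters at harmonic centers \cite{DW2}. Ruiz-Vaira \cite{RV} found clusters at a local minimum of an external potential, and Ianni-Vaira \cite{IV} found sign-changing ones.

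\medskip
For the single equation $-\eps^2\Delta_gu+u=u^{p-1}$, Micheletti-Pistoia \cite{MP} showed that the scalar curvature locates one-peak solutions. Dancer-Micheletti-Pistoia \cite{DMP} placed a fixed number of peaks at an isolated local minimum of $S_g$; see \cite{RVJ} for a recent variant of Yamabe type. For the Neumann problem in a domain of $\R^n$, Lin-Ni-Wei \cite{LNW} let the number of peaks grow as $\eps\to0$, and Ao-Wei-Zeng \cite{AWZ} reached the optimal order $\eps^{-n}$.

\medskip
The study of \eqref{KGM} on closed manifolds goes back to Druet-Hebey \cite{DH}. Ghimenti-Micheletti \cite{GM1} bounded the number of low energy solutions from below in terms of the topology of $M$. Our starting point is the theorem of Ghimenti-Micheletti-Pistoia \cite{GMP}: every $C^1$-stable critical set of $S_g$ generates a one-peak solution of \eqref{KGM} and of \eqref{SM}. Analogues are known for manifolds with boundary \cite{GM2} and for warped products \cite{CGM}. We know of no construction of clusters for these systems on a general closed manifold.

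\medskip
We show that the hypothesis of \cite{GMP} already yields clusters, even with an unbounded number of peaks. Set
\[
(\lambda,b,\sigma)=(a-\omega^2,\,2q\omega^2,\,q)\ \text{ for \eqref{KGM}},\qquad(\lambda,b,\sigma)=(1,\,\omega,\,0)\ \text{ for \eqref{SM}}.
\]
Let $U\in H^1(\R^3)$ be the positive radial solution of $-\Delta U+\lambda U=U^{p-1}$, and let $W_{\eps,\xi}=U(d_g(\cdot,\xi)/\eps)$. In what follows $\eps\to0$, possibly along a sequence, and $k=k_\eps$ is a positive integer with
\[
\kappa:=\eps^3k\to0 .
\]
This condition is necessary if $k$ points at mutual distance at least $\eps$ are to collapse to one point.

\begin{defn}\label{cluster}
A family of positive solutions $(u_\eps,v_\eps)$ is a \emph{$k$-cluster} if there are points $\xi_1,\dots,\xi_k\in M$, depending on $\eps$, such that
\[
\Big\|u_\eps-\sum_{i=1}^kW_{\eps,\xi_i}\Big\|_{\infty}+\|v_\eps\|_\infty\to0
\]
and, uniformly for $i\ne j$,
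\[
\Big(\frac2{3\sqrt\lambda}-o(1)\Big)\,\eps\,|\log\kappa|\le d_g(\xi_i,\xi_j)\le\kappa^{\frac13-o(1)} .
\]
It \emph{concentrates at} $K\subset M$ if $\max_id_g(\xi_i,K)\to0$.
\end{defn}

\begin{thm}\label{main}
Let $K$ be a $C^1$-stable critical set of $S_g$ and let $\eps k\to0$. Then, for small $\eps$, both \eqref{KGM} and \eqref{SM} have a $k$-cluster concentrating at $K$.
\end{thm}

Stability has the same meaning as in \cite{GMP}, which treats $k=1$. We write $K_\mu=\{x:d_g(x,K)\le\mu\}$.

\begin{defn}\label{stable}
A set $K$ of critical points of $h_0\in C^1(M)$ is \emph{$C^1$-stable} if to each $\mu>0$ there corresponds $\delta>0$ such that every $h\in C^1(M)$ with $|h-h_0|+|\nabla h-\nabla h_0|\le\delta$ on $K_\mu$ has a critical point in $K_\mu$.
\end{defn}

For larger $k$ a nonlocal invariant takes over. Let $G$ be the Green function of $-\Delta_g+1$. Its \emph{mass} is the smooth function
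\[
m_g(\xi)=\lim_{x\to\xi}\Big(G(x,\xi)-\frac1{4\pi d_g(x,\xi)}\Big).
\]
Put
\begin{gather*}
A=\frac1{30}\int_{\R^3}|z|^2|\nabla U|^2dz,\qquad B=\frac{bq}4\Big(\int_{\R^3}U^2dz\Big)^2,\\
\Gamma_t=Bt\,m_g-A\,S_g\quad(0\le t<\infty),\qquad\Gamma_\infty=m_g .
\end{gather*}
Theorem \ref{main} is the case $t=0$ of (b)(i) below.

\begin{thm}\label{general}
Let $\eps^3k\to0$ and $\eps k\to t\in[0,\infty]$. The following holds for both systems.
\begin{itemize}
\item[(a)] If a $k$-cluster concentrates at a point $\xi_0$, then $\nabla\Gamma_t(\xi_0)=0$.
\item[(b)] For small $\eps$ there is a $k$-cluster concentrating at $K$, for which $u_\eps$ has exactly $k$ local maxima, in each of these cases:
\begin{itemize}
\item[(i)] $K$ is a $C^1$-stable critical set of $\Gamma_t$, and $k\le\eps^{-\beta}$ for some $\beta<6/5$ (this bound is automatic if $t<\infty$);
\item[(ii)] $K$ is a nondegenerate critical point of $\Gamma_t$, of any index;
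\item[(iii)] $K$ is a strict local maximum set of $\Gamma_t$.
\end{itemize}
\end{itemize}
\end{thm}

In (iii) we mean that $K$ is compact and nonempty, and that $\Gamma_t$ is constant on $K$ and strictly smaller on the rest of a neighborhood of $K$.

By (a), the condition $\eps k\to0$ in Theorem \ref{main} cannot be weakened; see Remark \ref{sharp}. Two limitations should be noted. Part (a) concerns only clusters in the sense of Definition \ref{cluster}. Also, we do not know whether the bound on $k$ in (i) can be removed, so for larger $k$ we do not treat degenerate stable sets of $m_g$ other than maxima.

Since (iii) applies to the set of global maxima, existence needs no assumption on the metric.

\begin{cor}\label{count}
For every $(M,g)$ there is $\delta>0$ such that, whenever $1\le k\le\delta\eps^{-3}$, both systems have a positive solution for which $u$ has exactly $k$ local maxima. In particular they have at least $\lfloor\delta\eps^{-3}\rfloor$ positive solutions.
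\end{cor}

\medskip
We use a Ljapunov-Schmidt reduction that is uniform in $k$, as in \cite{LNW}. Maximizing over the shape of the cluster is the idea of \cite{DW1}, and estimating the energy one peak at a time is the idea of \cite{AWZ}. The main difficulty is that the optimal shape need not be unique or nondegenerate, so it cannot be followed continuously across a saddle of $\Gamma_t$. We prove that every shape on the boundary of the configuration space can be improved at all locations simultaneously. We also show that in dimension three Definition \ref{stable} always provides a min-max structure. This last step uses the Poincar\'e conjecture.

Section \ref{prelim} sets up the problem and derives the results from five propositions. Section \ref{redux} carries out the reduction and Section \ref{energy} estimates the reduced energy. Appendix \ref{app} contains the topological argument.

\section{Preliminaries and outline of the proof of Theorem \ref{general}}\label{prelim}

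\subsection{The electrostatic potential}
Both systems can be written as
\[
-\eps^2\Delta_gu+\lambda u+b\Big(v-\frac\sigma2v^2\Big)u=u^{p-1},\qquad-\Delta_gv+v=q(1-\sigma v)u^2 .
\]
We allow any $b,q>0$ and $\sigma\ge0$. Dividing $\eps$ by $\sqrt\lambda$ and $u$ by $\lambda^{1/(p-2)}$ replaces $(\lambda,b,q)$ by $(1,b/\lambda,q\lambda^{2/(p-2)})$ and $t$ by $t/\sqrt\lambda$. This multiplies $\Gamma_t$ by a positive constant, so we may assume $\lambda=1$.

Following Benci-Fortunato \cite{BF}, let $v=\Psi(u)$ solve the second equation, and let $\cG=(-\Delta_g+1)^{-1}$. The maximum principle gives
\begin{equation}\label{psi}
0\le\Psi(u)\le q\,\cG(u^2),\qquad\sigma\Psi(u)\le1,\qquad|\Psi'(u)\psi|\le2q\,\cG(|u\psi|).
\end{equation}
We have $0<G\le C/d_g$. Hadamard's parametrix \cite[Section 17.4]{Ho} shows that near the diagonal
\begin{equation}\label{had}
G=\frac{G_0}{4\pi d_g}+G_1,\qquad G_0=1+O(d_g^2),\qquad G_1(\xi,\xi)=m_g(\xi),
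\end{equation}
with $G_0,G_1$ smooth.

From now on, derivatives, integrals and norms of $u$ and of its approximations refer to the metric $\eps^{-2}g$. In particular $\cG$ has kernel $\eps^3G$. Put $f(u)=(u^+)^{p-1}$ and $I=J+Q$, where
\[
J(u)=\int\Big(\frac12|\nabla u|^2+\frac12u^2-\frac1p(u^+)^p\Big),\qquad Q(u)=\frac b4\int\Psi(u)u^2 .
\]
Then $Q'(u)=V(u)u$ with $V=b(\Psi-\frac\sigma2\Psi^2)\ge0$. So a positive critical point $u$ of $I$ gives a solution $(u,\Psi(u))$. By \eqref{psi},
\begin{equation}\label{Q2}
|Q''(u)\psi|\le C\,\cG(u^2)|\psi|+C|u|\,\cG(|u\psi|).
\end{equation}

\subsection{Scales and configurations}
Let $\alpha=\min\{p-2,1\}$, fix $0<\eta<\alpha/20$, and set
\[
\theta=1-\eta,\qquad\rho=\kappa^{\frac13-\eta},\qquad D=\rho/\eps,\qquad L=\frac23\,\frac{1-3\eta}{1-\eta}\,|\log\kappa| .
\]
Thus $e^{-\theta L}=\rho^2$ and $\eps^2\le\kappa^{2/3}\le\rho^2$. Constants may depend on $\eta$, but not on $\eps$, $k$ or the configuration. All statements are for small $\eps$. Since $D\ge\eps^{-3\eta}$, terms containing a factor $e^{-cD}$ are smaller than any power of $\eps$. We call them negligible.

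Let $\pi:\cF\to M$ be a connected component of the orthonormal frame bundle of $(M,g)$, with a fixed metric. A frame $\tau\in\cF$ over $\xi$ is an isometry $\R^3\to T_\xi M$. It defines coordinates $z\mapsto\exp_\xi(\eps\tau z)$ for $\eps|z|\le r_M$, where $r_M$ is half the injectivity radius.

We call $P=(z_1,\dots,z_n)$, $0\le n\le k$, \emph{admissible} if $|z_i|\le2D$ and $|z_i-z_j|\ge L$ for $i\ne j$. The shapes of our clusters range over the compact set of admissible configurations
\[
\cP=\Big\{(z_1,\dots,z_k):\ \sum_iz_i=0,\quad|z_i-z_j|\ge L,\quad|z_i-z_j|_\infty\le D\ \ (i\ne j)\Big\}.
\]
Let $\partial\cP$ be the subset where one of the inequalities is an equality. For $k=1$ it is empty.

\subsection{The approximate solution}
Recall from \cite{GNN,K} that $U$ is strictly decreasing and comparable to $e^{-|z|}/(1+|z|)$, that its derivatives are $O(U)$, and that the kernel of $-\Delta+1-f'(U)$ in $H^1(\R^3)$ is spanned by the $\partial_lU$.

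Let $\chi$ be a cut-off supported in $B(0,r_M)$ and equal to $1$ near $0$. For admissible $P$ put
\[
U_i=\chi(\eps z)U(z-z_i),\qquad W=\sum_iU_i,\qquad r=\min\{D,|z-z_1|,\dots,|z-z_n|\},
\]
with $r=D$ outside the chart. For each $s>0$ the sum $\sum_je^{-s|z-z_j|}$ is uniformly bounded. Hence, if $z_i$ is the point of $P$ nearest to $z$,
\begin{equation}\label{sums}
W\le Ce^{-\theta r},\qquad\sum_{j\ne i}U_j\le Ce^{-\theta\max\{r,L-r\}},\qquad\sum_{j\ne l}U_jU_l\le C\rho^2e^{-\eta r}.
\end{equation}
The same bounds hold for derivatives. A bounded function with integral $O(k)$ has Newtonian potential $O(k^{2/3})$. So for each $s>0$
\begin{equation}\label{pot}
\int e^{-sr}\le Ck,\qquad\cG(e^{-sr})\le C\eps^2k^{2/3}=C\kappa^{2/3}.
\end{equation}
Remainders will be measured by the weight
\[
w=\min\{\rho^2e^{\theta(1-\alpha)r},\ \rho^\alpha e^{-\theta r}\}.
\]
The two expressions agree at $r=L/2$, so $w\le\rho^{1+\alpha}$. Also $w(z_i)=\rho^2$ and
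\begin{equation}\label{w}
\rho^2e^{-\theta r}\le w,\qquad we^{-\theta r}\le\rho^2e^{-\eta r}.
\end{equation}

Fix a radial $\zeta\in C_c^\infty(B(0,1))$ with $\int U\,\nabla^2\zeta\,dz=\mathrm{Id}$. Define $\R^3$-valued functionals $\ell_i$ and functions $Z_i$ by
\[
\ell_i(u)=\int_{\R^3}u(z)\nabla\zeta(z-z_i)\,dz=\int uZ_i .
\]
We first solve, for $u$ and $c_1,\dots,c_n\in\R^3$, the problem
\begin{equation}\label{proj}
I'(u)+\sum_ic_i\cdot Z_i=0,\qquad\ell_1(u)=\dots=\ell_n(u)=0 .
\end{equation}

\subsection{Outline of the proof}
The first two propositions are proved in Section \ref{redux}.

\begin{prop}\label{red}
There is $\delta_0>0$ such that, for all $\tau\in\cF$ and admissible $P$, problem \eqref{proj} has exactly one solution $(u,c)$ with $\|u-W\|_\infty\le\delta_0$. The function $u=u_{\tau,P}$ is positive, depends in a $C^1$ way on $(\tau,P)$, and satisfies
\[
|u-W|+|\nabla(u-W)|\le Cw,\qquad|c_i|\le C\rho^2 .
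\]
\end{prop}

The reduced energy is $F(\tau,P)=I(u_{\tau,P})$.

\begin{prop}\label{crit}
The function $F$ is $C^2$. Let $\xi\mapsto\tau(\xi)$ be a local section of $\cF$ with derivative bounded independently of $\eps$. If $(\xi,P)$, with $P\in\cP\setminus\partial\cP$, is a critical point of $F(\tau(\xi),P)$, then $I'(u_{\tau(\xi),P})=0$. In particular, critical points of $F$ on $\cF\times(\cP\setminus\partial\cP)$ give solutions.
\end{prop}

The next two, proved in Section \ref{energy}, describe how $F$ depends on the location and on the shape. Let
\[
\nu=k(\eps^2+\kappa),\qquad h_\eps=\frac{B\eps k\,m_g-A\,S_g}{1+\eps k}.
\]
Note that $h_\eps$ converges in $C^\infty(M)$ to a positive multiple $h_0$ of $\Gamma_t$. Derivatives of these functions refer to $g$.

\begin{prop}\label{loc}
For every admissible $P$ with $k$ points,
\[
\big\|d_\tau\big(F(\cdot,P)-\nu\,h_\eps\circ\pi\big)\big\|_{C^1(\cF)}\le Ck(\rho^4+\rho\eps^2)\le C\nu\kappa^{\frac13-4\eta}.
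\]
\end{prop}

Since $\cF$ is compact and connected, the oscillation of $F(\cdot,P)-\nu\,h_\eps\circ\pi$ obeys the same bound.

\begin{prop}\label{shape}
For every $P\in\partial\cP$ there is $P^*\in\cP$ such that
\[
F(\tau,P^*)\ge F(\tau,P)+\kappa^{\frac23+2\eta}\qquad\text{for all }\tau\in\cF .
\]
\end{prop}

The last one, proved in Appendix \ref{app}, produces a thin isolating block, in the spirit of Conley \cite{C}, which is homotopically nontrivial.

\begin{prop}\label{block}
Let $K$ be a $C^1$-stable critical set of $h_0$, let $\mu>0$, and let $\gamma=\kappa^{\frac13-5\eta}$. There are a compact connected $3$-manifold with corners $N\subset K_\mu$ and numbers $t_-<t_+\le t_-+\gamma^{1-\eta}$ such that:
\begin{enumerate}
\item $t_-\le h_\eps\le t_+$ on $N$, and $|\nabla h_\eps|>\gamma$ on $\partial N$;
\item $\partial N=N^-\cup N^+\cup N^0$, where $N^\pm=N\cap\{h_\eps=t_\pm\}$ and $N^0$ is a union of gradient lines of $h_\eps$ running from $N^-$ to $N^+$;
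\item the inclusion $N^+\subset N$ is not a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Part (a).} Take a frame $\tau$ over $\xi_1$ and let $\bar z_i$ be the coordinates of $\xi_i$. Uniformly in $i$, the maps
\[
y\mapsto\int u_\eps(z)\nabla\zeta(z-\bar z_i-y)\,dz
\]
converge in $C^1_{\rm loc}$ to a map with a nondegenerate zero at $0$. So there are $z_i=\bar z_i+o(1)$ with $\ell_i(u_\eps)=0$. By Definition \ref{cluster}, $P=(z_i)$ is admissible and $\|u_\eps-W\|_\infty\to0$. Uniqueness in Proposition \ref{red} gives $u_\eps=u_{\tau,P}$. As $I'(u_\eps)=0$, we have $d_\tau F(\tau,P)=0$. Proposition \ref{loc} then gives $\nabla h_\eps(\xi_1)\to0$.

\smallskip
\emph{Part (b).} We claim that it suffices to find, for all small fixed $\mu$ and $\eta$, a critical point as in Proposition \ref{crit} with $\xi\in K_\mu$. Indeed, the points $\xi_i=\exp_\xi(\eps\tau z_i)$ then lie within $2\rho$ of $\xi$, and $(1-o(1))\eps L\le d_g(\xi_i,\xi_j)\le2\rho$. Moreover $\|u-\sum W_{\eps,\xi_i}\|_\infty\to0$ and $\Psi(u)\le C\kappa^{2/3}$. Letting $\mu,\eta\to0$ slowly enough gives a cluster concentrating at $K$.

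At a local maximum the equation gives $u\ge1$, so the maximum lies at bounded distance from some $z_i$. There $u(z_i+\cdot)\to U$ in $C^2_{\rm loc}$, uniformly in $i$. The only critical point of $U$ is a nondegenerate maximum, so $u$ has exactly $k$ local maxima.

\smallskip
\emph{Case (iii).} Maximize $F$ on $\pi^{-1}(K_\mu)\times\cP$. At a maximum point $P\notin\partial\cP$ by Proposition \ref{shape}. By Proposition \ref{loc}, $h_0(\pi\tau)\ge\max_{K_\mu}h_0-o(1)$, so $d_g(\pi\tau,K)<\mu$. The maximum is therefore interior.

\smallskip
\emph{Case (ii).} Here we solve for the location first. Fix a section $\tau(\xi)$ on a small ball around the point $K$, and put $F_P(\xi)=F(\tau(\xi),P)$. By Proposition \ref{loc}, each $F_P$, and each convex combination of two of them, has exactly one critical point in the ball. This point is nondegenerate and tends to $K$. Let $\widehat F(P)$ be the critical value of $F_P$. It is a $C^1$ function of $P$.

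Let $P\in\partial\cP$. The derivative in $s$ of the critical value of $(1-s)F_P+sF_{P^*}$ is a value of $F_{P^*}-F_P$, which is positive. Hence $\widehat F(P^*)>\widehat F(P)$. So $\widehat F$ attains its maximum outside $\partial\cP$, and this gives the required critical point.

\smallskip
\emph{Case (i).} Take $N$ from Proposition \ref{block}. Let $F_{\max}$ be the maximum of $F$ on $\pi^{-1}(N)\times\cP$, attained at $(\tau_0,P_0)$. Set
\[
\Sigma=\Big\{(\tau,P)\in\pi^{-1}(N)\times\cP:\ F(\tau,P)\ge F_{\max}-\tfrac12\kappa^{\frac23+2\eta}\Big\}.
\]
This set is compact, and $P\notin\partial\cP$ on it by Proposition \ref{shape}. On $\pi^{-1}(N)$ the oscillation of $F(\cdot,P_0)$ is at most $C\nu\kappa^{\frac13-6\eta}$. Since $\kappa\ge\eps^3$,
\[
\frac{\nu\kappa^{\frac13-6\eta}}{\kappa^{\frac23+2\eta}}\le\big(\eps k^{2/3}+\eps^2k^{5/3}\big)\eps^{-24\eta}.
\]
This tends to zero for small $\eta$, because $\beta<6/5$. Therefore
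\begin{equation}\label{section}
\pi^{-1}(N)\times\{P_0\}\subset\Sigma .
\end{equation}

Suppose that $F$ has no critical point in $\Sigma$. Let $Y_0$ be the horizontal lift of $\nabla h_\eps$ to $\cF$. By Proposition \ref{loc}, $dF(Y_0)>0$ wherever $|\nabla h_\eps|>\gamma$. Gluing $Y_0$ to $\nabla F$, we get a $C^1$ vector field $Y$ with $dF(Y)>0$ on $\Sigma$ and $Y=Y_0$ over a neighborhood of $\partial N$.

By compactness every trajectory of $Y$ leaves $\Sigma$ in finite time. Along it $F$ increases, and $Y$ points inward over $N^-$ and is tangent over $N^0$. So the trajectory leaves over $N^+$. It does so transversally, hence the exit time is continuous.

Now take any map $(\mathbb D^j,\partial\mathbb D^j)\to(N,N^+)$, where $\mathbb D^j$ is the closed $j$-disc and $j\ge0$. It lifts to $\cF$, since the disc is contractible, and then to $\Sigma$ by \eqref{section}. Flowing to the exit time and projecting to $N$ deforms the map into $N^+$, keeping its boundary values fixed. By Whitehead's theorem $N^+\subset N$ is a homotopy equivalence. This contradicts Proposition \ref{block}.
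\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Otherwise the assertion fails along a sequence $(\eps,k)$ with $\eps^3k\to0$. Along a subsequence $\eps k\to t\in[0,\infty]$. Theorem \ref{general}(b)(iii), applied to the set of global maxima of $\Gamma_t$, gives a contradiction.
\end{proof}

\begin{rem}\label{sharp}
Let $\xi_0$ be a nondegenerate critical point of $S_g$. A trace-free variation $\dot g$ of the metric, supported away from $\xi_0$, leaves $S_g$ unchanged near $\xi_0$. The corresponding variation of $\partial_\xi m_g$ at $\xi=\xi_0$ is
\[
2\int_M\dot g\big(\nabla G(\cdot,\xi),\nabla\partial_\xi G(\cdot,\xi)\big)\,d\mathrm{vol}_g .
\]
Near $\xi_0$ both gradients are nonzero, and the symmetric product of two nonzero vectors is not a multiple of $g$. So an arbitrarily small change of metric achieves $\nabla m_g(\xi_0)\ne0$. For the new metric, Theorem \ref{general} shows that a $k$-cluster concentrating at $\xi_0$ exists if and only if $\eps k\to0$.
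\end{rem}

\section{The reduction to finite dimensions}\label{redux}

Consider the operator
\[
\cL(\phi,c)=\Big(-\Delta\phi+\phi-f'(W)\phi+\sum_ic_i\cdot Z_i,\ (\ell_i(\phi))_i\Big).
\]
For $\varpi=1$ or $\varpi=w$ put $\|(\phi,c)\|_\varpi=\sup|\phi|/\varpi+\max_i|c_i|/\varpi(z_i)$.

\begin{lem}\label{lin}
The operator $\cL$ is invertible. Its inverse is uniformly bounded in both norms $\|\cdot\|_\varpi$, and also in the Hilbert space $L^2\times\R^{3n}$.
\end{lem}

\begin{proof}
Suppose that along a sequence $\|(\phi,c)\|_\varpi=1$ and $\|\cL(\phi,c)\|_\varpi\to0$. Choose a point $x$ with $|\phi(x)|\ge\varpi(x)/2$, or a point $x=z_i$ with $|c_i|\ge\varpi(x)/2$. Divide by $\varpi(x)$ and pass to the limit in normal coordinates at $x$, using elliptic estimates. As $\log\varpi$ is $(\theta+o(1))$-Lipschitz, we get a nonzero limit with $|\phi|\le Ce^{\theta|z|}$ on $\R^3$.

At most one $z_i$ stays at bounded distance from $x$. If none does, then $-\Delta\phi+\phi=0$, and $\theta<1$ forces $\phi=0$. Otherwise, after a translation,
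\[
-\Delta\phi+\phi=f'(U)\phi-c\cdot\nabla\zeta,\qquad\int\phi\nabla\zeta=0 .
\]
Since $\theta<1$, $\phi$ is the convolution of the right-hand side with $e^{-|z|}/(4\pi|z|)$. Iterating this shows that $\phi$ decays exponentially. Testing with $\nabla U$ gives $c=0$. So $\phi$ is a combination of the $\partial_lU$, and the constraint gives $\phi=0$. This contradiction proves the bounds in $\|\cdot\|_\varpi$.

On $L^2\times\R^{3n}$ the operator $\cL$ is self-adjoint with compact resolvent, and its eigenvectors are bounded. The bound for $\varpi=1$ keeps its eigenvalues away from zero. This gives invertibility and the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
With $u=W+\phi$, problem \eqref{proj} becomes
\begin{gather*}
\cL(\phi,c)=-\big(I'(W)+T(\phi),\ (\ell_i(W))_i\big),\\
T(\phi)=I'(W+\phi)-I'(W)-J''(W)\phi .
\end{gather*}
We have $\ell_i(U_i)=0$, so $|\ell_i(W)|\le C\rho^2$ by \eqref{sums}. Next,
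\[
I'(W)=\sum_jJ'(U_j)+V(W)W-\Big(f(W)-\sum_jf(U_j)\Big).
\]
On $\{|z|\le5D\}$ the coefficients of the Laplacian differ from the Euclidean ones by $O(\rho^2)$. Elsewhere $W$ and its derivatives are $O(ke^{-3D})$. Together with \eqref{pot}, this bounds the first two terms by $C\rho^2e^{-\theta r}\le Cw$. If $z_i$ is the nearest point, the third term is bounded by
\[
CW^\alpha\sum_{j\ne i}U_j\le Ce^{-\theta\alpha r-\theta\max\{r,L-r\}}\le Cw .
\]

For $\|\phi\|_\infty\le1$ we have
\[
|T'(\phi)\psi|\le C\|\phi\|_\infty^\alpha|\psi|+|Q''(W+\phi)\psi| .
\]
If $|\phi|\le Cw$, then $|W+\phi|\le C'e^{-\theta r}$. By \eqref{Q2} and \eqref{pot}, the last term is then at most $C\kappa^{2/3}(|\psi|+e^{-\theta r}\|\psi\|_\infty)$. So $T$ has Lipschitz constant $o(1)$ on bounded sets for the norm $\|\cdot\|_w$. The contraction principle gives a solution with $\|(\phi,c)\|_w\le C$. The bound on $\nabla\phi$ follows from local elliptic estimates.

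If we only know that $\|\phi\|_\infty\le\delta_0$, the same inequalities give
\begin{equation}\label{small}
\|T'(\phi)\|_{L^\infty\to L^\infty}+\|T'(\phi)\|_{L^2\to L^2}\le C(\delta_0^\alpha+\kappa^{2/3}).
\end{equation}
Here the $L^2$ bound follows from the $L^\infty$ bound by symmetry and interpolation. For small $\delta_0$, \eqref{small} and Lemma \ref{lin} give uniqueness, and the implicit function theorem gives $C^1$ dependence.

Finally, $u>0$ on the closed balls $\overline B(z_i,1)$. Outside them $-\Delta u+(1+V)u=f(u)\ge0$, so $u>0$ everywhere.
\end{proof}

For $n=0$ we set $u=0$ and $F=0$. From Proposition \ref{red}, \eqref{sums} and \eqref{w} we obtain $u\le Ce^{-\theta r}$ and
\begin{equation}\label{split}
\Big|u^2-\sum_iU_i^2\Big|+\Big|u^p-\sum_iU_i^p\Big|+\Big|du\otimes du-\sum_idU_i\otimes dU_i\Big|\le C\rho^2e^{-\eta r}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{crit}]
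Let $\partial$ denote a derivative in $(\tau,P)$. Differentiating the constraints gives
\[
\partial F=-\sum_ic_i\cdot\ell_i(\partial u)=\sum_ic_i\cdot(\partial\ell_i)(u).
\]
Hence $F$ is $C^2$. Also $\nabla_{z_i}F=-\mathsf M_ic_i$, where
\[
\mathsf M_i=\int u\,\nabla^2\zeta(z-z_i)\,dz=\mathrm{Id}+o(1).
\]
At a critical point on $\cP\setminus\partial\cP$, all the $\nabla_{z_i}F$ equal one vector $\Lambda$, the multiplier of the constraint $\sum z_i=0$.

Now move $\xi$ with velocity $\tau\Lambda$. The point with coordinate $z$, $|z|\le3D$, moves with coordinate velocity $\eps^{-1}(\Lambda+O(\rho|\Lambda|))$. Thus $\eps(\partial\ell_i)(u)=-\mathsf M_i\Lambda+O(\rho|\Lambda|)$, and
\[
0=\eps\,\partial F=k|\Lambda|^2(1+O(\rho)).
\]
So $\Lambda=0$, and every $c_i$ vanishes.
\end{proof}

\section{The reduced energy}\label{energy}

\subsection{Moving the cluster}
For $|x|\le2D$ write $U_x=\chi(\eps z)U(z-x)$. Let $E_0$ be the Euclidean energy of $U$.

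\begin{lem}\label{one}
As functions of $\tau$, in $C^2(\cF)$,
\[
J(U_x)=E_0-A\eps^2S_g(\pi\tau)+O(\rho^4+\rho\eps^2).
\]
Moreover $|\nabla_xJ(U_x)|\le C\eps(\rho^3+\eps^2)$.
\end{lem}

\begin{proof}
Let $g_\tau(y)=\mathrm{Id}+O(|y|^2)$ be the matrix of $g$ in the normal coordinates $y=\eps z$. Expand the coefficients of $J$ around $y=\eps x$.

The term of order zero is the energy of $U$ for the constant metric $g_\tau(\eps x)$. As a function of a constant metric, this energy is critical at $\mathrm{Id}$, because $U$ is a solution. So the term is $E_0+O(\rho^4)$, and its $x$-gradient is $O(\eps\rho^3)$. The term of order one vanishes by parity. Up to negligible terms, the rest is $\eps^2$ times a function of $(\tau,\eps x)$ with uniformly bounded derivatives.

Replacing $x$ by $0$ in the rest costs $O(\rho\eps^2)$. For $x=0$ we compute as in \cite{MP}. Put $\mathsf e=\frac12|\nabla U|^2+\frac12U^2-\frac1pU^p$. Gauss' lemma and $\sqrt{\det g_\tau}=1-\frac16\mathrm{Ric}(y,y)+O(|y|^3)$ give
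\[
J(U_0)=E_0-\frac{\eps^2S_g}{18}\int|z|^2\mathsf e\,dz+O(\eps^3).
\]
Testing the equation of $U$ with $|z|^2z\cdot\nabla U$ gives $5\int|z|^2\mathsf e=3\int|z|^2|\nabla U|^2$. This identifies the constant $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Let $s\mapsto\tau(s)$ be a local parametrization of $\cF$ and let $\xi(s)=\pi\tau(s)$. Choose a smooth family of diffeomorphisms $\varphi_s$ of $M$ with
\[
\varphi_s\big(\exp_{\xi(0)}(\tau(0)y)\big)=\exp_{\xi(s)}(\tau(s)y)\qquad\text{for }|y|\le r_M .
\]
By compactness this can be done with uniform bounds. Pull the problem back by $\varphi_s$. Then $W$ and the $\ell_i$ no longer depend on $s$, while the metric $g_s$ and its Green function $G_s$ do.

\smallskip
\emph{Step 1: the coefficients.} Let $j=1,2$. Since $y$ is a normal coordinate for every $g_s$, we have $\partial_s^jg_s=O(|y|^2)$. The quotient $d_{g_s}(y,y')/|y-y'|$ is a smooth function of $s$, $y$ and the polar coordinates of $y-y'$. For every $s$ it equals $1+O(|y|^2+|y'|^2)$, so its $s$-derivatives are $O(|y|^2+|y'|^2)$. By \eqref{had}, $|\partial_s^jG_s|\le C/d_g$ everywhere, and
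\begin{equation}\label{dG}
\partial_s^jG_s(y,y')=\partial_s^jm_g(\xi(s))+O\Big(\frac{\rho^2}{|y-y'|}\Big)\qquad\text{for }|y|,|y'|\le5\rho .
\end{equation}

\smallskip
\emph{Step 2: the solution.} Differentiating $v=q\,\cG((1-\sigma v)u^2)$ at fixed $u$ and using \eqref{pot} gives $\partial_sV=O(\kappa^{2/3})$. By Schauder estimates, $u$ and its first two derivatives are $O(e^{-\theta r})$ everywhere and $O(w)$ outside $\{|z|\le5D\}$. Hence the $s$-derivative of \eqref{proj} at fixed $(u,c)$ is $O(w)$. Lemma \ref{lin} and the weighted bound on $T'$ then give, for the total derivatives,
\begin{equation}\label{du}
|\partial_su|+|\nabla\partial_su|\le Cw,\qquad|\partial_s\Psi(u)|\le C\kappa^{2/3}.
\end{equation}

\smallskip
\emph{Step 3: the first derivative.} Let $\mathsf m=\sqrt{\det g_s}$, $v=\Psi(u)$ and $\varrho=(1-\sigma v)u^2\mathsf m$. Since the constraints are fixed, $\partial_sF$ is the derivative of $I$ at fixed $u$. Thus $\partial_sF=I_1+I_2+I_3$, where
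\begin{align*}
I_1&=\int\Big[\frac12\partial_s(\mathsf m g_s^{lm})\,\partial_lu\,\partial_mu+\partial_s\mathsf m\Big(\frac{u^2}2-\frac{u^p}p\Big)\Big]dz,\\
I_2&=\frac12\int V(u)u^2\,\partial_s\mathsf m\,dz,\\
I_3&=\frac{bq\eps^3}4\iint\partial_sG_s(\eps z,\eps z')\,\varrho(z)\varrho(z')\,dz\,dz' .
\end{align*}
To obtain $I_2+I_3$, differentiate $v=q\eps^3\int G_s\varrho$ at fixed $u$ and integrate the result against $\varrho$. We have written everything in the chart. The region $\{r=D\}$, which contains the rest of $M$, contributes a negligible amount to these integrals and to their $s$-derivatives.

On $\{r<D\}$ the coefficients in $I_1$ and $I_2$ are $O(\rho^2)$. By \eqref{split}, \eqref{pot} and Lemma \ref{one}, we get $I_2=O(k\rho^4)$ and
\[
I_1=\sum_i\partial_sJ(U_i)+O(k\rho^4)=-Ak\eps^2\,\partial_sS_g(\xi(s))+O(k\rho^4+k\rho\eps^2).
\]
Also $\int\varrho\,dz=k(1+O(\rho^2))\int U^2dz$. So \eqref{dG} and \eqref{pot} give
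\[
I_3=Bk^2\eps^3\,\partial_sm_g(\xi(s))+O(k\rho^4).
\]
This is the required estimate for $\partial_sF$.

\smallskip
\emph{Step 4: the second derivative.} Differentiate $I_1,I_2,I_3$. When the derivative falls on $\partial_s(\mathsf mg_s^{lm})$, $\partial_s\mathsf m$ or $\partial_sG_s$, Step 3 applies with $j=2$. By \eqref{du} and \eqref{w}, the $s$-derivatives of $u^2$, $u^p$, $\partial_lu\,\partial_mu$, $V(u)u^2$ and $\varrho$ are all $O(\rho^2e^{-\eta r})$. In the remaining terms they multiply a coefficient $O(\rho^2)$ or a potential $O(\kappa^{2/3})$. These terms are therefore $O(k\rho^4)$.
\end{proof}

\begin{lem}\label{transl}
For every admissible $P$ with $k$ points, $\big|\sum_i\nabla_{z_i}F\big|\le Ck\eps\rho^2$.
\end{lem}

\begin{proof}
Use the formula of Step 3 at $s=0$, for diffeomorphisms that act as $y\mapsto y+s$ in the chart. They translate $P$ by $s/\eps$. On $\{r<D\}$ we now have $\partial_sg_s=O(\rho)$ and $\partial_sG_s=O(\rho/|y-y'|)$. Hence $I_2+I_3=O(k\rho^3)$. By \eqref{split} and the last assertion of Lemma \ref{one}, $I_1=O(k\rho^3+k\eps^2)$.
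\end{proof}

\subsection{Adding a peak}
Define
\[
\Upsilon(|x|)=\int_{\R^3}U^{p-1}(z)U(z-x)\,dz,\qquad\Phi(d)=\frac{B\eps^2}{2\pi d}-\Upsilon(d).
\]
The decay of $U$ gives $ce^{-d}/d\le\Upsilon(d)\le Ce^{-d}$ for $d\ge1$. The point of the next lemma is that its error term contains no factor $k$.

\begin{lem}\label{insert}
There is a function $E_\eps$ on $M$ such that, whenever $P'=(P,x)$ is admissible,
\[
F(\tau,P')-F(\tau,P)=E_\eps(\pi\tau)+\sum_{z_j\in P}\Phi(|x-z_j|)+O(\rho^{2+\alpha}).
\]
\end{lem}

\begin{proof}
Let $(u,c)$ and $(u',c')$ solve \eqref{proj} for $P$ and $P'$. Extend $c$ by $0$ at the new point. Put $\tilde u=u+U_x$ and $\psi=u'-\tilde u$. The symbols $r,W,w$ refer to $P$. Since $r+|z-x|\ge L$,
\begin{equation}\label{overlap}
e^{-\theta r}U_x+uU_x\le C\rho^2e^{-\eta|z-x|},\qquad\sum_{P'}|\ell_i(\psi)|=\sum_{P'}|\ell_i(\tilde u)|\le C\rho^2 .
\end{equation}
For bounded $s,s'\ge0$ we have the elementary inequalities
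\begin{align}
|f(s+s')-f(s)-f(s')|&\le C(ss')^{\frac{1+\alpha}2},\label{el1}\\
\Big|\frac{(s+s')^p-s^p-s'^p}p-f(s)s'-f(s')s\Big|&\le C(ss')^{1+\frac\alpha2}.\label{el2}
\end{align}
Indeed, for $s\ge s'$ the left-hand sides are at most $Cs^\alpha s'$ and $Cs\,s'^{1+\alpha}$.

\smallskip
\emph{Step 1: replacing $u'$ by $\tilde u$.} Write
\[
\mathcal R=I'(\tilde u)-I'(u)=J'(U_x)-\big[f(\tilde u)-f(u)-f(U_x)\big]+\big[Q'(\tilde u)-Q'(u)\big].
\]
In $L^2$ the first term is $O(\rho^2)$. The second is $O(\rho^{1+\alpha})$ by \eqref{overlap} and \eqref{el1}. The third is $O(\kappa^{2/3})$, because the symmetric operator $Q''(u+sU_x)$, $0\le s\le1$, has norm $O(\kappa^{2/3})$ on $L^\infty$, hence on $L^2$. Subtracting the two equations gives
\[
I'(u')-I'(\tilde u)+\sum_{P'}(c_i'-c_i)\cdot Z_i=-\mathcal R .
\]
Both $u'$ and $\tilde u$ are uniformly close to $W+U_x$. So Lemma \ref{lin} for $P'$, together with \eqref{small} and \eqref{overlap}, gives $\|\psi\|_{L^2}+|c'-c|\le C\rho^{1+\alpha}$. Testing the equation with $\psi$ gives the same bound for $\|\psi\|_{H^1}$. Expanding $I$ at $u'$, we find
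\[
I(\tilde u)-I(u')=\sum_{P'}c_i'\cdot\ell_i(\psi)+O(\|\psi\|_{H^1}^2)=O(\rho^{2+2\alpha}).
\]

\smallskip
\emph{Step 2: the local energy.} By \eqref{el2} and \eqref{overlap},
\[
J(\tilde u)-J(u)=J(U_x)+J'(u)U_x-\int f(U_x)u+O(\rho^{2+\alpha}).
\]
By \eqref{proj},
\[
J'(u)U_x=-\int V(u)uU_x-\sum_Pc_i\cdot\ell_i(U_x)=O(\rho^4).
\]
Since $|u-W|\le C\rho^\alpha e^{-\theta r}$, \eqref{overlap} also gives
\[
\int f(U_x)u=\sum_j\Upsilon(|x-z_j|)+O(\rho^{2+\alpha}).
\]
By Lemma \ref{one}, $J(U_x)$ is a function of $\pi\tau$ up to $O(\rho^3)$.

\smallskip
\emph{Step 3: the electrostatic energy.} By \eqref{psi}, \eqref{pot}, \eqref{split} and \eqref{overlap},
\[
V(u+sU_x)=bq\,\cG\Big(\sum_jU_j^2+s^2U_x^2\Big)+O(\rho^4)\qquad(0\le s\le1).
\]
Integrating $Q'(u+sU_x)U_x$ over $s\in[0,1]$ gives
\[
Q(\tilde u)-Q(u)=\frac{bq}2\sum_j\int\cG(U_j^2)U_x^2+\frac{bq}4\int\cG(U_x^2)U_x^2+O(\rho^4).
\]
For $|z|,|z'|\le5D$ the kernel of $\cG$ is $\eps^2(1+O(\rho))/(4\pi|z-z'|)$. By Newton's theorem and the decay of $U$,
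\[
\iint\frac{U^2(z-x)U^2(z'-z_j)}{|z-z'|}\,dz\,dz'=\frac{1+O(e^{-L})}{|x-z_j|}\Big(\int U^2dz\Big)^2 .
\]
The whole expression is $O(\kappa^{2/3})$, so these relative errors cost $O(\rho^3)$. Hence, for a constant $C_0$,
\[
Q(\tilde u)-Q(u)=\sum_j\frac{B\eps^2}{2\pi|x-z_j|}+C_0\eps^2+O(\rho^3).
\]
The three steps together prove the lemma.
\end{proof}

\subsection{Improving the shape}
Let $H(P)=\sum_{i<j}\Phi(|z_i-z_j|)$.

\begin{lem}\label{flat}
Let $P\in\partial\cP$, and let $\mathcal C$ be a cube of side $D$, parallel to the axes, that contains $P$. For some $n\ge1$ one can move $n$ points of $P$ to obtain a configuration $P'\subset\mathcal C$, with mutual distances at least $L$, such that
\[
H(P')\ge H(P)+c\,n\,\kappa^{\frac23+\eta}L^{-16}.
\]
\end{lem}

\begin{proof}
Note that $k\ge2$. Put $R=k^{1/3}L$ and $\mathsf v=\eps^2k/R=\kappa^{2/3}/L$. The ratio $D/R=\kappa^{-\eta}/L$ exceeds any fixed power of $L$. We need two observations.

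Call $x\in\mathcal C$ \emph{free} if its distance from $P$ is at least $2L$. By comparing volumes, there is a free point within distance $CR$ of any point of $\mathcal C$. At a free point $\sum_j\Upsilon(|x-z_j|)\le Ce^{-2\theta L}=C\rho^4$.

Next, any $l$ points of $P$ contribute at most $Cl^{2/3}/L$ to $\sum_{j\ne i}|z_i-z_j|^{-1}$. So
\[
\mathsf v_i:=\eps^2\sum_{j\ne i}|z_i-z_j|^{-1}\le C\mathsf v .
\]
For $s\ge1$, call $z_i$ \emph{$s$-sparse} if $B(z_i,sR)$ contains fewer than $k/s^2$ points of $P$, counting $z_i$. In that case $\mathsf v_i\le C\mathsf v/s$.

\smallskip
\emph{Case 1: $|z_i-z_j|=L$ for some pair.} Move $z_i$ to a free point. The gain is at least $\Upsilon(L)-C\mathsf v-C\rho^4$. This exceeds $\kappa^{2/3}$, because $e^{-L}=\kappa^{\frac23\frac{1-3\eta}{1-\eta}}$.

\smallskip
\emph{Case 2: every point is $L$-sparse.} Then $H(P)\le Ck\mathsf v/L$. Move all $k$ points to a lattice of mesh $2L$ in a subcube of side $4R$. Then $H(P')\ge ck\mathsf v-Ck\rho^4$, and the gain is at least $c'k\mathsf v$.

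\smallskip
\emph{Case 3: some $z_j$ is not $L$-sparse, and some $z_i$ is $L^4$-sparse.} Then $z_i\notin B(z_j,LR)$, since otherwise $B(z_i,L^4R)$ would contain that ball. Move $z_i$ to a free point within $CR$ of $z_j$. The gain is at least
\[
c\mathsf vL^{-3}-C\mathsf vL^{-4}-C\rho^4\ge c'\mathsf vL^{-3}.
\]

\smallskip
\emph{Case 4: none of the above.} Then no point is $L^4$-sparse, and the projection of $P$ on some axis has diameter $D$. A maximal disjoint family of balls $B(z_i,L^4R)$ has at most $L^8$ members, and the doubled balls cover $P$. So the projection is covered by at most $L^8$ intervals of total length at most $4L^{12}R\le D/2$. It therefore has a gap of length $\mathsf d\ge D/(2L^8)$.

One side of the gap holds $n$ points, with $1\le n\le k/2$. Translate them by $\mathsf d/2$ toward the other side. Distances within each side do not change. Each distance across the gap is at most $\sqrt3D$, remains at least $2L$, and has its square decreased by at least $\frac34\mathsf d^2$. The gain is at least
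\[
c\,nk\,\eps^2\mathsf d^2D^{-3}-Cn\rho^4 .
\]
Since $k\eps^2/D=\kappa^{\frac23+\eta}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
Take $\mathcal C$, $P'$ and $n$ from Lemma \ref{flat}. The cube $\mathcal C$ contains the barycenter $0$ of $P$, so $P'$ is admissible. Remove the $n$ old points one at a time, then insert the $n$ new ones. Lemma \ref{insert} gives, for every $\tau$,
\[
F(\tau,P')-F(\tau,P)=H(P')-H(P)+O(n\rho^{2+\alpha}).
\]
The barycenter $\bar z$ of $P'$ lies in $\mathcal C$, and $|\bar z|\le\sqrt3\,nD/k$. So $P'-s\bar z$ is admissible for $0\le s\le1$, and $P^*=P'-\bar z$ belongs to $\cP$. By Lemma \ref{transl}, this translation changes $F$ by $O(n\rho^3)$. Finally $\rho^3\le\rho^{2+\alpha}\le\kappa^{\frac23+3\eta}$, because $\eta<\alpha/20$. The gain in Lemma \ref{flat} thus dominates both errors and exceeds $\kappa^{\frac23+2\eta}$.
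\end{proof}

\appendix

\section{A key topological fact}\label{app}

We use two published results.

\smallskip
\noindent\textbf{The quantitative Sard theorem} (Yomdin \cite{Y}). Let $h\in C^\infty(M)$, $l\ge4$ and $0<\gamma<1$. Then $h(\{|\nabla h|\le\gamma\})$ can be covered by $C\gamma^{-3/l}$ intervals of length $\gamma$. The constant $C$ depends only on $(M,g)$, $l$ and a bound for $\|h\|_{C^l}$.

\smallskip
\noindent\textbf{The product theorem.} Let $N$ be a compact connected $3$-manifold, and let $S\subset\partial N$ be a compact surface whose inclusion is a homotopy equivalence. Then $(N,S)$ is diffeomorphic, up to corners, to $(S\times[0,1],S\times\{1\})$. This is the theorem of Stallings in the form \cite[Theorem 10.2]{He}, combined with the Poincar\'e conjecture proved by Perelman \cite{MT}. When $S$ is a disc or a sphere, it follows from the Poincar\'e conjecture directly.

\begin{proof}[Proof of Proposition \ref{block}]
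Write $h=h_\eps$, and let $\delta$ correspond to $h_0$ and $\mu$ in Definition \ref{stable}. We flatten $h$ on a union of thin blocks by a $C^1$-small perturbation. If all blocks in $K_\mu$ were products, we could then remove all critical points from $K_\mu$.

\smallskip
\emph{Step 1: the blocks.} By Yomdin's theorem with $l$ large, there is a finite union $\cI$ of disjoint compact intervals, of total length at most $\gamma^{1-\eta}$, whose interior contains $h(\{|\nabla h|\le\gamma\})$. Choose $\psi,\psi_1\in C_c^\infty(\R,[0,1])$ such that
\[
\{\psi=1\}=\cI,\qquad\psi_1=1\text{ on an open set }\cI_1\supset\operatorname{supp}\psi,\qquad\int\psi_1\le2\gamma^{1-\eta}.
\]
Let $\Theta$ and $\Theta_1$ be their primitives vanishing at $-\infty$. Both are uniformly $o(1)$.

Let $\varphi^s$ be the flow of a vector field with uniformly bounded derivatives that equals $\nabla h/|\nabla h|^2$ where $|\nabla h|\ge\delta/10$. Put
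\[
\varsigma(x)=|\nabla h|^2\big(\varphi^{-\Theta_1(h(x))}(x)\big).
\]
Then $\varsigma=|\nabla h|^2+o(1)$ and $|\nabla\varsigma|\le C$. Where $h\in\cI_1$ and $|\nabla h|>\delta/10$, flowing $x$ for a short time $s$ increases $\Theta_1(h(x))$ by $s$. Therefore
\begin{equation}\label{inv}
\nabla h\cdot\nabla\varsigma=0\qquad\text{where }h\in\cI_1\text{ and }|\nabla h|>\delta/10 .
\end{equation}
Choose a regular value $\varsigma_0\in(\delta^2/36,\delta^2/25)$ of $\varsigma$, and set
\[
\cN=\{\varsigma\le\varsigma_0\}\cap h^{-1}(\cI).
\]
Note that $|\nabla h|\ge\delta/7$ where $\varsigma\ge\varsigma_0$. By \eqref{inv}, $\cN$ is a compact manifold with corners. Its interior contains all critical points of $h$. Each of its finitely many components satisfies (1) and (2), with $[t_-,t_+]$ a component of $\cI$.

\smallskip
\emph{Step 2: flattening.} Let $\vartheta=\vartheta_0(\varsigma/\varsigma_0)$, where $\vartheta_0:\R\to[0,1]$ is a fixed smooth function that equals $1$ exactly on $(-\infty,1]$ and vanishes on $[2,\infty)$. Put
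\[
\tilde h=h-\vartheta\,\Theta(h),\qquad\text{so that}\qquad\nabla\tilde h=(1-\vartheta\psi(h))\nabla h-\Theta(h)\nabla\vartheta .
\]
On the support of $\vartheta$ we have $|\nabla h|\le\delta/3$. Hence
\[
|\tilde h-h_0|+|\nabla\tilde h-\nabla h_0|\le\delta/3+o(1).
\]
Clearly $\nabla\tilde h=0$ on $\cN$. We claim that
\begin{equation}\label{pos}
\nabla h\cdot\nabla\tilde h>0\qquad\text{on }M\setminus\cN .
\end{equation}
The term $(1-\vartheta\psi(h))|\nabla h|^2$ is positive there. The term $\Theta(h)\nabla h\cdot\nabla\vartheta$ vanishes if $\varsigma\le\varsigma_0$, and by \eqref{inv} it also vanishes if $h\in\cI_1$. At all other points the first term is $|\nabla h|^2\ge\delta^2/49$ and the second is $o(1)$. This proves \eqref{pos}.

\smallskip
\emph{Step 3: removing the critical points.} Suppose that (3) fails for every component of $\cN$ contained in $K_\mu$. On each component $N$ of $\cN$ we construct a smooth function $h_1$ with
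\begin{equation}\label{h1}
\nabla h_1\ne0\ \text{ on }N\cap K_\mu,\qquad\nabla h\cdot\nabla h_1>0\ \text{ on }\partial N .
\end{equation}

If $N\subset K_\mu$, the product theorem identifies $N$ with $N^+\times[t_-,t_+]$, with $N^+$ on top. The set $N^0$, parametrized by gradient lines, is a collar of $\partial N^+$ in the closure of $\partial N\setminus N^+$. By uniqueness of collars we may assume that $N^0=\partial N^+\times[t_-,t_+]$ and that $h$ is the second coordinate there. Then $N^-$ is the bottom face, and the second coordinate on $N$ satisfies \eqref{h1}.

If $N\not\subset K_\mu$, the interior of $N$ is connected and meets the open set $M\setminus K_\mu$. Take a Morse function on $N$ that equals $h$ near $\partial N$. Move its finitely many critical points out of $K_\mu$ by a diffeomorphism supported in the interior of $N$. The result satisfies \eqref{h1}.

Extend $h_1$ smoothly to $M$, and consider $\tilde h+sh_1$ for small $s>0$. On $\cN\cap K_\mu$ its gradient is $s\nabla h_1\ne0$. Outside $\cN$ its derivative along $\nabla h$ is positive. Near $\partial\cN$ this follows from \eqref{pos} and \eqref{h1}, and away from $\cN$ it follows from \eqref{pos} and compactness. So $\tilde h+sh_1$ has no critical point in $K_\mu$, although it is $\delta$-close to $h_0$ in $C^1$. This contradicts the stability of $K$.
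\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, \emph{An optimal bound on the number of interior spike solutions for the Lin-Ni-Takagi problem}, J. Funct. Anal. 265 (2013), 1324--1356.

\bibitem{BF} V. Benci, D. Fortunato, \emph{Solitary waves of the nonlinear Klein-Gordon equation coupled with the Maxwell equations}, Rev. Math. Phys. 14 (2002), 409--420.

\bibitem{CGM} M. Clapp, M. Ghimenti, A. M. Micheletti, \emph{Semiclassical states for a static supercritical Klein-Gordon-Maxwell-Proca system on a closed Riemannian manifold}, arXiv:1401.5406.

\bibitem{C} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{DMP} E. N. Dancer, A. M. Micheletti, A. Pistoia, \emph{Multipeak solutions for some singularly perturbed nonlinear elliptic problems on Riemannian manifolds}, Manuscripta Math. 128 (2009), 163--193.

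\bibitem{DW1} T. D'Aprile, J. Wei, \emph{Standing waves in the Maxwell-Schr\"odinger equation and an optimal configuration problem}, Calc. Var. Partial Differential Equations 25 (2006), 105--137.

\bibitem{DW2} T. D'Aprile, J. Wei, \emph{Clustered solutions around harmonic centers to a coupled elliptic system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 605--628.

\bibitem{DH} O. Druet, E. Hebey, \emph{Existence and a priori bounds for electrostatic Klein-Gordon-Maxwell systems in fully inhomogeneous spaces}, Commun. Contemp. Math. 12 (2010), 831--869.

\bibitem{GM1} M. Ghimenti, A. M. Micheletti, \emph{Number and profile of low energy solutions for singularly perturbed Klein Gordon Maxwell systems on a Riemannian manifold}, arXiv:1303.6498.

\bibitem{GM2} M. Ghimenti, A. M. Micheletti, \emph{Nonlinear Klein-Gordon-Maxwell systems with Neumann boundary conditions on a Riemannian manifold with boundary}, arXiv:1411.0445.

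\bibitem{GMP} M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{The role of the scalar curvature in some singularly perturbed coupled elliptic systems on Riemannian manifolds}, arXiv:1302.4734.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{IV} I. Ianni, G. Vaira, \emph{Non-radial sign-changing solutions for the Schr\"odinger-Poisson problem in the semiclassical limit}, arXiv:1210.0728.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, \emph{On the number of interior peak solutions for a singularly perturbed Neumann problem}, Comm. Pure Appl. Math. 60 (2007), 252--281.

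\bibitem{MP} A. M. Micheletti, A. Pistoia, \emph{The role of the scalar curvature in a nonlinear elliptic problem on Riemannian manifolds}, Calc. Var. Partial Differential Equations 34 (2009), 233--265.

\bibitem{MT} J. Morgan, G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{RV} D. Ruiz, G. Vaira, \emph{Cluster solutions for the Schr\"odinger-Poisson-Slater problem around a local minimum of the potential}, arXiv:0904.4105.

\bibitem{RVJ} J. M. Ruiz, A. V\'azquez Ju\'arez, \emph{On K-peak solutions for the Yamabe equation on product manifolds}, arXiv:2603.08955.

\bibitem{Y} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
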